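# The entrainment law for buoyant vortex rings: a scaling limit and its exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations on two leapfrogging vortex rings have suggested that entrainment depends on buoyancy through one non-monotone curve, known so far only from a Gaussian fit. I prove that such a curve exists. For closely spaced rings of circulation $\Gamma$ and radius $R$, the entrainment rate tends to $\Gamma R\,\Phi(v)$, where $v$ is the speed of the pair divided by the mutually induced speed and $\Phi$ contains no parameter. Both ends of the curve are found exactly: $\Phi\sim 8v^{-2}e^{-8a/v^2}$ for slow rings, with $8a\approx0.828$, and $\Phi\sim\mathcal C v^{-4}$ for fast rings, with $\mathcal C\approx2.94$. The curve is therefore non-monotone, its height is independent of the leapfrog frequency, and it is not Gaussian.

&nbsp;

An ordinary turbulent jet is quickly diluted by the fluid it draws in, whereas a jet heated internally, as a cloud is, entrains far less [1]. Govindarajan [2] proposed that the controlling quantity is the speed of the coherent structures relative to their surroundings, and tested this on two leapfrogging vortex rings given an extra buoyancy velocity. Entrainment rates computed from lobe volumes [3] at several ring spacings fell on a single curve when plotted against a velocity ratio $U_r$. The curve was fitted by a Gaussian, and its height did not depend on the leapfrog frequency. To my knowledge, none of these observations has been derived.

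The invariant manifolds of leapfrogging flows have been studied numerically [4]. It is known for a broad class of flows that the chaotic flux is non-monotone in the forcing frequency [5], and lobe areas under slow forcing are understood [6]. The closest analytical work is Angilella's. He applied Melnikov's method to the inner separatrices of the planar flow that appears below [7], and estimated an exponentially small outer splitting for a vortex pair near a wall by fitting the Melnikov integrand [8]. Under fast forcing, however, Melnikov's method can give the wrong answer. The general rigorous theory [9] covers polynomial and trigonometric Hamiltonians, while here the forcing is singular and the separatrix has logarithmic branch points.

Three results are proved in this Letter. Let $\Delta Z$ be the ring spacing, $V$ the mean speed of the pair including buoyancy, and $\mathcal E$ the volume engulfed per unit time, defined precisely below. Put

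$$\delta=\Delta Z/R,\qquad U_i=\Gamma/(2\pi\Delta Z),\qquad v=V/U_i .$$

(i) There is a continuous function $\Phi$ on $(0,\infty)$, free of parameters, such that in the close-spacing limit $\delta\to0$

$$\mathcal E/(\Gamma R)\to\Phi(v), \tag{1}$$

uniformly on compact sets of $v$.

(ii) As $v\to\infty$,

$$\Phi(v)=\frac{\mathcal C+o(1)}{v^4},\qquad \mathcal C=\frac{16}{\pi}\int_{-w}^{1}(1+2x)\sqrt{e^{2x-2}-x^2}\,dx\approx2.94 . \tag{2}$$

Here $w=W(1/e)$, and $W$ is the principal branch of Lambert's function.

(iii) As $v\to0$,

$$\Phi(v)=\frac{8}{v^2}\,e^{-8a/v^2}\left[1+O\!\left(\frac1{\ln(1/v)}\right)\right],\qquad a=\int_0^\infty\frac{W_+W_-\,d\sigma}{(1+W_+)(1+W_-)}\approx0.1035, \tag{3}$$

where $W_\pm=W(e^{-1\pm\sigma})$. The decimal values play no part in the proofs.

The model is that of [2]. Two identical coaxial rings start with radius $R$, a distance $\Delta Z$ apart. Each moves with the Biot–Savart velocity of the other plus an axial velocity $U_s+U_b$. Here $U_b$ is the prescribed buoyancy velocity, and $U_s$ is Kelvin's speed for a core of fixed volume and initial radius $r_c$. Fluid particles move in the field of the two filaments. The close-spacing limit means $\delta\to0$ with $\delta\ln(R/r_c)\to0$. In this limit $U_s/U_i\to0$, and the ratio used in [2] becomes $U_r=1/(1+v)$.

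In the frame moving at speed $V$, write $z=x+iy=(R-r+iZ)/\Delta Z$, with $r$ and $Z$ the radial and axial coordinates. Measure time $t$ in units of $\Delta Z/U_i$. A particle travelling from $y=+\infty$ to $y=-\infty$ turns about each core through an odd multiple of $\pi$, and merely passing by gives $\pm\pi$. Call the particle *engulfed* if the angle about at least one core is larger in magnitude. Then $\mathcal E$ is the mean volume flux of engulfed particles.

This definition needs no knowledge of the invariant manifolds, so it applies at every $v>0$. It will be shown to equal the turnstile (lobe) flux, exactly for small $v$ and to leading order for large $v$.

The function $\Phi$ is the area flux of engulfed particles in the planar flow

$$\dot z=-iv+\frac{i}{\bar z-\bar z_1}+\frac{i}{\bar z-\bar z_2},\qquad z_{1,2}=\pm\tfrac12e^{2it}. \tag{4}$$

Below, $\langle\cdot\rangle$ is a time average, $C$ and $c$ are positive constants, and $\asymp$ means equality up to bounded factors.

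I begin with (i). On the scale $\Delta Z$, the field of a filament tends to that of a straight line, together with its derivatives, on compact sets avoiding the core. The self-induced speeds differ by $O(\delta^2\ln(R/r_c))U_i$. Hence the core separation obeys $\dot z_1-\dot z_2=2i/(\bar z_1-\bar z_2)+o(1)$, and the midpoint has velocity $o(1)$. The separation crosses the line of equal heights twice, so by reversibility it is periodic. Its period tends to $\pi$, and with a suitable time origin the ring flow converges to (4).

Far from the cores a uniform bound is available. At meridional distance $s$ from a ring of radius $R_j$, the Biot–Savart speed is at most

$$\frac{\Gamma}{4\pi}\int_0^{2\pi}\frac{R_j\,d\varphi}{s^2+4rR_j\sin^2(\varphi/2)}=\frac{\Gamma R_j}{2s\sqrt{s^2+4rR_j}}\le\frac{\Gamma}{2s}.$$

For $v$ in a compact set, we can therefore choose $M$ so that the velocity in $|z|\ge M$ differs from $-iv$ by less than $v/10$, for all small $\delta$. Outside this disc particles descend steeply. One that misses the disc turns through $\pm\pi$. An incoming particle that meets it crosses $y=M$ exactly once, at $|x|\le2M$. Thus

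$$\frac{\mathcal E}{\Gamma R}=\left\langle\int_{-2M}^{2M}\mathbf 1_{\rm engulfed}\,|\dot y|\,\frac rR\,dx\right\rangle_{y=M}. \tag{5}$$

In the flow (4), almost every particle launched from this segment reaches $y=-M$ in finite time. It cannot hit a core: in the frame of $z_j$ the stream function is $\ln|z-z_j|$ plus a smooth function, so it changes at a bounded rate along a path. Until the particle reaches $y=-M$ it is confined to a bounded region. A set of positive flux that stayed there forever would fill an infinite area. I refer to this classical reasoning as the capture argument.

The finite path from $y=M$ to $y=-M$ has transverse ends, depends continuously on $(\delta,v)$, and fixes both winding numbers. So the integrand of (5) converges almost everywhere as $(\delta,v)\to(0,v_0)$. Dominated convergence gives (1), its local uniformity, and the continuity of $\Phi$.

Both ends of the curve reduce to a perturbation of one vortex in a unit stream. With $p=x+iy$ now a rescaled position and $T$ a rescaled time,

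$$\frac{dp}{dT}=2i\frac{\partial\Psi}{\partial\bar p},\qquad \Psi=-x+\ln|p|+\psi_1(p,T). \tag{6}$$

When $\psi_1=0$ there is a saddle at $p=1$. Its anticlockwise homoclinic loop $p_0(T)$ lies on $|pe^{1-p}|=1$ and cuts the negative real axis $\Sigma$ at $p_0(0)=-w$.

Suppose $\psi_1$ is time-periodic and $C^3$-small in $p$ on an annulus containing the loop. At any frequency, the saddle then persists as a hyperbolic orbit $p_*(T)$. Its unstable and stable manifolds stay $C^1$-close to the loop up to their first intersections $x^{\rm u}(T)$, $x^{\rm s}(T)$ with $\Sigma$. These two arcs and the segment of $\Sigma$ between their ends, called the gate [10], bound a region $D(T)$. The arcs are material, so fluid enters $D$ only through the gate, at the rate

$$g=\Psi(x^{\rm s},T)-\Psi(x^{\rm u},T).$$

The area of $D$ is periodic. Hence $\langle g\rangle=0$, and the mean inflow, which is the turnstile flux, is $\langle|g|\rangle/2$.

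Paths in the annulus have two properties.

(a) They cross $\Sigma$ only anticlockwise, since $\dot y\approx-1-1/|p|$ there.

(b) Between successive crossings of $\Sigma$ they lie in $D$.

To prove (b), draw the horizontal ray $\Sigma'$ from $p_*$ to the right. Along it $\partial_x\dot y=\Psi_{xx}<0$, so particles cross this moving ray only downwards. On the complement of $D\cup\Sigma'$, $\arg p$ has a continuous branch $\tilde\theta$ equal to $\pi$ on $\Sigma$. Let $\theta$ be the angle followed continuously along a path outside $D$. Then $\theta-\tilde\theta$ is constant apart from jumps of $-2\pi$ at $\Sigma'$. By (a), it would have to increase by $2\pi$ between successive crossings of $\Sigma$, which is impossible.

Consider now fast rings, result (ii). Near core $j$ put $p=v(z-z_j)$ and $T=v^2t$, which leaves fluxes unchanged. Equation (4) takes the form (6) with

$$\psi_1=\mathrm{Re}\,[\ln(1+\xi)-\xi],\qquad \xi=\pm pe^{-2it}/v .$$

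On bounded sets, and with its spatial derivatives,

$$\partial_T\psi_1=2v^{-4}\,\mathrm{Re}\,(ip^2e^{-4it})+O(v^{-5}).$$

Along any path $d\Psi/dT=\partial_T\psi_1$. Let $p(T)$ be the path that ends at $x^{\rm u}(T_0)$, followed by the path that starts at $x^{\rm s}(T_0)$. Comparison with $p_*$ gives the exact formula

$$-g(T_0)=\int_{-\infty}^{\infty}\big[\partial_T\psi_1(p(T),T)-\partial_T\psi_1(p_*(T),T)\big]\,dT .$$

The integrand is $O(v^{-4}e^{-|T-T_0|/2})$. As $v\to\infty$, $p(T)\to p_0(T-T_0)$, and $t$ is frozen on this time scale. Uniformly in $t$, therefore,

$$g=-2Jv^{-4}\sin4t+o(v^{-4}),\qquad J=\int_{-\infty}^\infty(p_0^2-1)\,dT .$$

On the loop $d\bar p=i(1-1/p)\,dT$, so Stokes' theorem gives

$$J=-i\oint p(p+1)\,d\bar p=-2\iint(1+2x)\,dx\,dy,$$

the last integral being over the interior of the loop. The two gates together admit $(4|J|/\pi+o(1))v^{-4}$, and $4|J|/\pi=\mathcal C$.

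It remains to identify this inflow with $\Phi$. Surround each core by the diamond $B_j=\{|x|+|y|\le K\}$ in its own coordinate $p$, with $K$ large and fixed. Outside the diamonds, the velocity relative to either core is $-iv[1+O(1/K)]$. Particles thus enter a diamond through its upper sides and leave through its lower sides.

Call a passage through $B_j\setminus D_j$ long if it lasts more than $v^{-1/2}$ in $t$. By (b), a passage crosses $\Sigma$ at most once. A long passage must therefore spend a $T$-interval of length at least $cv^{3/2}$ in a small neighbourhood of $p_*$. By hyperbolicity such particles carry a flux $O(e^{-cv^{3/2}})$, and we discard them.

Take first a particle that enters neither $D_j$. Each passage through a diamond displaces it by $o(1)$ in $z$ relative to either core, while going from one diamond to the other requires a descent of nearly $1$. So it visits each diamond at most once. If it misses $B_j$, it crosses the horizontal line through $z_j$ on one side of $z_j$ only. If it visits $B_j$, it crosses that line only there, and crosses $\Sigma$ at most once. In both cases it turns through $\pm\pi$. The inflow therefore bounds $\Phi$ from above, up to the discarded flux.

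For the lower bound, call a time aligned if the line joining the cores is within an angle $C/K$ of the vertical. Aligned times carry a gate flux $O(v^{-4}/K)$ in each direction. The map from entries into $D_j$ to exits preserves flux, and is defined almost everywhere by the capture argument. So, apart from a flux $O(v^{-4}/K)$, visits to $D_j$ both begin and end at non-aligned times.

Follow such a visit forwards or backwards in time. By (b), the particle leaves $B_j$ without returning to $D_j$, and it then misses the other diamond. It therefore travels from $y=+\infty$ to $y=-\infty$ and makes only this visit. It crosses $\Sigma$ on entry and on exit. It never crosses clockwise, since (a) holds here right down to the core. Hence it turns through at least $3\pi$. Letting $v\to\infty$ and then $K\to\infty$ proves (ii).

Slow rings, result (iii), need more work. Put $p=vz/2$, $q=\bar p$, $T=v^2t/2$, $\nu=8/v^2$, $\tau=\nu T$ and $\ell=\ln\nu$. Then

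$$\frac{dp}{dT}=-i+\frac{iq}{q^2-Y},\qquad \frac{dq}{dT}=i-\frac{ip}{p^2-X},\qquad X=\frac{e^{i\tau}}{2\nu},\quad Y=\frac{e^{-i\tau}}{2\nu}. \tag{7}$$

This is (6) with $\psi_1=\frac12\ln|1-X/p^2|$. Fluxes in (4) are twice those in (7).

On a fixed small annulus around the origin, the period map is an $O(\nu^{-2})$ perturbation of a twist of strength $\asymp\nu^{-1}$. Moser's small-twist theorem [11] states that an exact area-preserving analytic map differing from a twist of strength $\gamma$ by $o(\gamma)$ has invariant circles. One such circle shields the cores from incoming fluid. Outside it, (a) and (b) hold out to infinity, because $\psi_1$ decays like $|p|^{-2}$.

A particle that crosses $\Sigma$ $n$ times turns through $(2n-1)\pi$. By (b), $n\ge2$ exactly when it visits $D$, and it can visit only once. By the capture argument in both time directions, almost every visit belongs to a particle travelling from $y=+\infty$ to $y=-\infty$. So, exactly,

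$$\Phi=\langle|g|\rangle . \tag{8}$$

To compute $g$, I continue the manifolds to complex time, following Lazutkin [12], and use a linear equation for their difference, following Sauzin [13]. From now on $p$ and $q$ are independent complex variables.

The first step is to locate the singularities of the loop. It is given by

$$p_0=-W(-e^{i\phi-1}),\qquad q_0=-W(-e^{-i\phi-1}),\qquad 0<\mathrm{Re}\,\phi<2\pi .$$

The time $\zeta$ along it satisfies

$$\frac{d\zeta}{d\phi}=\frac{p_0}{1-p_0}\,\frac{q_0}{1-q_0},\qquad \zeta(\pi)=0 .$$

This derivative is analytic and nonzero in the $\phi$-strip. As $\phi\to0$ or $2\pi$, $\mathrm{Re}\,\zeta\to\mp\infty$. As $\mathrm{Im}\,\phi\to+\infty$, $p_0\to0$ exponentially, $|q_0|\sim\mathrm{Im}\,\phi$, and $\zeta\to ia$. Integrating along $\mathrm{Re}\,\phi=\pi$ gives the value of $a$ in (3).

On the upper edges of the strip, $0<p_0<1$ and $q_0=s\cot s\mp is$ with $0<s<\pi$. There $|q_0|^2>\mathrm{Re}\,q_0$, which means $\mathrm{Re}\,[q_0/(1-q_0)]<0$. So $\mathrm{Im}\,\zeta$ decreases upwards along these edges towards $a$, and hence exceeds $a$. The lower half is the mirror image.

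No boundary value of $\zeta$ therefore lies in the simply connected set $\{|\mathrm{Im}\,\zeta|\le a\}\setminus\{\pm ia\}$. The inverse $\phi(\zeta)$ continues analytically to this set, and $p_0,q_0$ are analytic and nonzero on it.

By conjugation symmetry it suffices to work in $-a/2\le\mathrm{Im}\,\zeta\le a$, with $\mathrm{Re}\,\zeta$ bounded. Put $d=|\zeta-ia|$ and $L=\ln(e+1/d)$. Integrating $d\zeta/dp_0=i/(1-1/q_0)$ gives

$$p_0=-i(\zeta-ia)\,[1+O(1/L)],\qquad |p_0|\asymp d,\qquad |q_0|\asymp L . \tag{9}$$

The second step is to continue the perturbed manifolds. Parametrize them as $(p,q)^{\rm u,s}(\zeta,\tau)$, $2\pi$-periodic in $\tau$, so that advancing $(\zeta,\tau)$ by $(T,\nu T)$ follows a trajectory.

I use the following standard local fact (see [9,14]). For a large fixed $\zeta_0$, such parametrizations exist on $\mp\mathrm{Re}\,\zeta\ge\zeta_0$, $|\mathrm{Im}\,\zeta|\le a$, $|\mathrm{Im}\,\tau|\le5$. They are analytic, satisfy $q=\bar p$ for real arguments, and lie within $O(\nu^{-2})$ of $(p_0,q_0)(\zeta)$. Indeed, near the saddle the forcing is $O(\nu^{-1})$ with zero mean, so one averaging step of size $O(\nu^{-2})$ reduces it to $O(\nu^{-2})$. Poincaré's series in powers of $e^{\pm\mu\zeta}$, with Floquet exponent $\mu=1+O(\nu^{-2})$, then converges uniformly in $\nu$. The reason is that the operators to be inverted, $\nu\partial_\tau\pm k\mu$ with $k\ge1$, have inverses of norm at most $1/(k\mu)$.

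For real $\tau$, the ratio $X/p_0^2$ becomes of order one at $d\sim\nu^{-1/2}$. This is well short of the distance $1/\nu$ that we must reach. The remedy is to let $\mathrm{Im}\,\tau$ vary with $\zeta$, so that the growth is shared between $X/p_0^2$ and $Y/q_0^2$. Put $\lambda(\zeta)=\ln|q_0/p_0|$ and require $|\mathrm{Im}\,\tau-\lambda|\le3$. Then

$$|X/p_0^2|+|Y/q_0^2|\le C\rho,\qquad \rho=\frac1{\nu dL}. \tag{10}$$

Fix a large $\kappa$. Consider end points within distance $c(a-\eta)$ of $i\eta$, where $0\le\eta\le a-\kappa/\nu$ and $c$ is small. Reach each of them from $\mathrm{Re}\,\zeta=\mp\zeta_0$ along the curve on which $\nu\,\mathrm{Im}\,\zeta-\lambda$ is constant. This preserves the condition on $\mathrm{Im}\,\tau$.

Since $|\nabla\lambda|\le C/d$, the curve has slope $O(1/\kappa)$, so $d\asymp d_{\rm end}+|\mathrm{Re}\,\zeta|$ on it. Since $\lambda=\ln(L/d)+O(1)$, it lies at most $C/\nu$ above its end point and at most $O(\ell/\nu)$ below. It therefore stays in the strip. Both $\rho$ and $L\rho^2$ are $O(1/\ell)$ along it.

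Write $\alpha=p-p_0$, $\beta=q-q_0$ and $\omega=\max(|\alpha/p_0|,|\beta/q_0|)$. While $\omega$ is small, (7) and (10) give

$$\alpha'=\frac{iY}{q_0^3}+O\!\left(\frac{\omega+\rho^2}{L}\right),\qquad \beta'=-\frac{iX}{p_0^3}+O\!\left(\frac{\omega+\rho^2}{d}\right).$$

Integrate the explicit terms once by parts, using $X'=i\nu X$, $Y'=-i\nu Y$, $p_0'=O(1)$ and $q_0'=O(1/d)$. Along the curve,

$$\int\frac{Y\,d\zeta}{q_0^3}=O(d\rho^2),\quad \int\frac{X\,d\zeta}{p_0^3}=O(L\rho^2),\quad \int\frac{\rho^2|d\zeta|}{L}=O\!\left(\frac{d\rho^2}{L}\right),\quad \int\frac{\rho^2|d\zeta|}{d}=O(\rho^2),$$

with the right-hand sides evaluated at the upper limit.

Until $d$ falls to a fixed $d_0$, Gronwall's inequality gives $\omega=O(\nu^{-2})$. Beyond that point, if $\omega\le N\rho^2$ so far, these bounds return $\omega\le[C_1(d_0)+CN/L]\rho^2$, with $C$ independent of $d_0$. Choose $d_0$ so that $C/L<1/2$ there, and take $N>2C_1$. The assumption then improves itself, and by continuity

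$$\alpha=O(d\rho^2),\qquad \beta=-i\int\frac{X\,d\zeta}{p_0^3}+O(\rho^2)=O(L\rho^2). \tag{11}$$

The third step is an equation for the gap between the manifolds. Let $x=(p+q)/2$ and $y=(p-q)/2i$. On the imaginary segment $p_0$ and $q_0$ are negative. So $y_0'=-1+\frac12(1/p_0+1/q_0)$ has modulus $\asymp1/d$ there, and throughout our neighbourhood of the segment.

By (11), $y^{\rm u,s}-y_0=O(L\rho^2)$. Shrink the domain slightly and apply Cauchy's estimates on discs of radius $\asymp d$. The equation $y^{\rm u}(\zeta',\tau)=y^{\rm s}(\zeta,\tau)$ then has a unique nearby solution $\zeta'=\zeta+O(dL\rho^2)$. The gap at equal $y$ and $\tau$ is

$$\Delta=x^{\rm u}(\zeta',\tau)-x^{\rm s}(\zeta,\tau)=O(dL\rho^2).$$

Let $A$ be the mean of $\dot y$ across the gap, so that $A\Delta=\Psi^{\rm u}-\Psi^{\rm s}$. Each manifold, as a graph $x(y,T)$, obeys $\partial_Tx+\partial_y[\Psi(x(y,T),y,T)]=0$. Hence the form $\Delta\,(dy-A\,dT)$ is closed.

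Substitute $y=y^{\rm s}(\zeta,\tau)$, and let $A^{\rm s}=(\partial_\zeta+\nu\partial_\tau)y^{\rm s}$ be the value of $\dot y$ on the stable manifold. The form becomes

$$F\left[d\zeta-(1+b)\frac{d\tau}{\nu}\right],\qquad F=\Delta\,\partial_\zeta y^{\rm s},\qquad b=\frac{A-A^{\rm s}}{\partial_\zeta y^{\rm s}} .$$

Because $\partial_x\dot y=O(d^{-2})$, both $F$ and $b$ are $O(L\rho^2)$.

On $y=0$ the form equals $g\,dT$, which has zero mean. It is therefore the differential of a function $\Theta$ that is periodic in $\tau$, and

$$\nu\Theta_\tau+(1+b)\Theta_\zeta=0 . \tag{12}$$

For real arguments, $\Theta$ is constant along the curves $d\zeta/d\tau=(1+b)/\nu$. These cross the circle $y=0$ and the nearby circle $\zeta=0$ transversally, so $\Theta$ has the same total variation on both. With (8), this gives

$$\Phi=\frac1{2\pi}\int_0^{2\pi}|h(0,\tau)|\,d\tau,\qquad h=\nu\Theta_\tau=-(1+b)F . \tag{13}$$

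The function $h$ can be evaluated near the singularity. Take $\zeta_1=i(a-\kappa/\nu)$ and $\tau=\chi+i\lambda_1$, with $\lambda_1=\lambda(\zeta_1)$ and $|\mathrm{Im}\,\chi|\le1$. Here $L\asymp\ell$, $\rho\asymp1/\ell$ and $e^{\lambda_1}\asymp\nu\ell$. Linearizing in $\zeta'-\zeta$ and using (11),

$$y_0'\,(\zeta'-\zeta)=\frac{\beta^{\rm u}-\beta^{\rm s}}{2i}+O(\ell^{-2}),\qquad \Delta=p_0'\,(\zeta'-\zeta)+O(d\ell^{-2}).$$

Since $p_0'=-i+O(1/\ell)$, it follows that

$$h=\tfrac12(\beta^{\rm u}-\beta^{\rm s})+O(\ell^{-2})=-\frac i2\int\frac{X\,d\zeta}{p_0^3}+O(\ell^{-2}).$$

The integral runs through $\zeta_1$ from $\mathrm{Re}\,\zeta=-\zeta_0$ to $\mathrm{Re}\,\zeta=\zeta_0$.

By (9) and (10), replacing $p_0$ by $-i(\zeta-ia)$ costs $O(\int\rho\,|d\zeta|/dL)=O(\ell^{-2})$. Extending the curve horizontally to infinity costs $O(1/\nu)$. Closing the contour upwards around the triple pole gives $-\pi\nu^2e^{-\kappa}X(\zeta_1)$ for the integral. Thus

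$$h(\zeta_1,\chi+i\lambda_1)=\frac{i\pi\nu}{4}\,e^{-\kappa-\lambda_1}e^{i\chi}+O(\ell^{-2}). \tag{14}$$

The explicit term is of size $1/\ell$, so it dominates the error.

The last step carries (14) down to the real axis. Restrict to $\zeta=i\eta$ and $\tau=\chi+i\lambda(i\eta)$, and use the coordinate $\sigma=\nu\eta-\lambda(i\eta)$. For large $\kappa$, $d\sigma/d\eta\asymp\nu$. With the mirror image included, $\sigma$ covers $[-S,S]$, where $S=\nu a-\kappa-\lambda_1$. Equation (12) becomes

$$\Theta_\sigma=-i(1+m)\Theta_\chi,\qquad m=O(b).$$

Let $\bar m(\sigma)$ be the supremum of $|m|$ over $|\mathrm{Im}\,\chi|\le1$. The bound $b=O(1/(\nu^2d^2L))$ gives

$$\sup\bar m+\int_{-S}^S\bar m\,d\sigma=O(1/\ell). \tag{15}$$

The Fourier coefficients in $\chi$ satisfy $|m_k|\le\bar m\,e^{-|k|}$, $h_0=0$ and $h_{-k}(\sigma)=\overline{h_k(-\sigma)}$. Since $h_\sigma=-i\partial_\chi[(1+m)h]$, we have for $k\ge1$

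$$h_k(\sigma)=e^{-k(S-\sigma)}h_k(S)-\int_\sigma^Sk\,e^{-k(\sigma'-\sigma)}(mh)_k(\sigma')\,d\sigma' . \tag{16}$$

Use the norm

$$\|h\|=\sum_k\sup_\sigma e^{S-|\sigma|}|h_k(\sigma)|,$$

which is finite by analyticity. Between $\sigma$ and $\sigma'$ the weight changes by at most a factor $e^{\sigma'-\sigma}$. For $k\ge2$ the weighted kernel has integral at most $k/(k-1)\le2$, and we use $\sup\bar m$. For $k=1$ it is bounded by $1$, and we use $\int\bar m\,d\sigma$.

By (15), the integral terms in (16) have norm $O(\|h\|/\ell)$. By (14), the boundary terms have norm $O(1/\ell)$. Hence $\|h\|=O(1/\ell)$, and the integral terms have norm $O(\ell^{-2})$. At $\sigma=0$ we have $\lambda=0$ and $\chi=\tau$, so

$$h(0,\tau)=e^{-S}\left[\frac{i\pi\nu}{4}e^{-\kappa-\lambda_1}e^{i\tau}+\text{c.c.}+O(\ell^{-2})\right]=-\frac{\pi\nu}{2}\,e^{-a\nu}\,\big[\sin\tau+O(1/\ell)\big].$$

Substitution in (13) gives $\Phi=\nu e^{-a\nu}[1+O(1/\ell)]$, which is (3).

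In summary, the data collapse found in [2] is an exact law in the close-spacing limit. The function $\Phi$ is continuous, is positive near both ends of its range, and tends to zero at both. It therefore attains its maximum at some finite $v_*>0$. Over any compact range of $v$ containing $v_*$, the greatest entrainment rate tends to $\Gamma R\,\Phi(v_*)$. This value involves neither the spacing nor the leapfrog frequency, while the speed that achieves it scales as $\Gamma/\Delta Z$. Added buoyancy can thus raise entrainment or suppress it, depending on the spacing.

The two ends of the curve are very different. In the variable of [2], $\Phi\sim\mathcal C\,U_r^4$ as $U_r\to0$, and $\ln\Phi\sim-8a/(1-U_r)^2$ as $U_r\to1$. No Gaussian has either behaviour, and the plateau reported in [2] for very fast rings is absent from the limiting curve. The leading term of (3) peaks at $U_r\approx0.52$, close to the optimum $U_r=1/2$ implied by the data of [2]. This agreement is only suggestive, since the peak lies outside the range in which (3) is proved.

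The limit $\delta\to0$ was taken before the limits in $v$, and no error bound is claimed at the spacings $\delta\ge0.22$ used in [2]. Whether $\Phi$ has a single maximum remains open.

&nbsp;

[1] G. S. Bhat and R. Narasimha, J. Fluid Mech. **325**, 303 (1996); A. J. Basu and R. Narasimha, J. Fluid Mech. **385**, 199 (1999).

[2] R. Govindarajan, Phys. Rev. Lett. **88**, 134503 (2002).

[3] R. S. MacKay, J. D. Meiss and I. C. Percival, Physica D **13**, 55 (1984); V. Rom-Kedar, A. Leonard and S. Wiggins, J. Fluid Mech. **214**, 347 (1990).

[4] Á. Péntek, T. Tél and Z. Toroczkai, J. Phys. A **28**, 2191 (1995); K. Shariff, A. Leonard and J. H. Ferziger, Phys. Fluids **18**, 047104 (2006).

[5] V. Rom-Kedar and A. C. Poje, Phys. Fluids **11**, 2044 (1999).

[6] T. J. Kaper and S. Wiggins, Physica D **51**, 205 (1991).

[7] J.-R. Angilella, *Dust trapping in inviscid vortex pairs*, arXiv:1003.3842.

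[8] J.-R. Angilella, *Asymptotic properties of wall-induced chaotic mixing in point vortex pairs*, arXiv:1109.2423.

[9] I. Baldomá, E. Fontich, M. Guardia and T. M. Seara, J. Differential Equations **253**, 3304 (2012); arXiv:1201.5152.

[10] S. Balasuriya, Nonlinearity **19**, 2775 (2006).

[11] J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[12] V. F. Lazutkin, *Splitting of separatrices for the Chirikov standard map* (1984); English translation, J. Math. Sci. **128**, 2687 (2005).

[13] D. Sauzin, Ann. Sci. École Norm. Sup. **34**, 159 (2001); P. Lochak, J.-P. Marco and D. Sauzin, Mem. Amer. Math. Soc. **163**, no. 775 (2003).

[14] A. Delshams and T. M. Seara, Math. Phys. Electron. J. **3**, paper 4 (1997).
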